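\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\sech}{sech}

\title{Hopfield model with planted patterns:\\ the transition from memorization to generalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hopfield student with $N$ weights, trained on $M$ samples of a Curie--Weiss
teacher, can either store a sample or learn the teacher's pattern. Alemanno,
Camanzi, Manzan and Tantari computed its free energy for fixed $M$ and gave
replica predictions for $M$ proportional to $N$. We solve the model for all
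$1\ll M\ll N$, at all teacher and student temperatures, including a critical
teacher. The student either memorizes one example or generalizes from all of
them. There is no mixed phase, and the transition between the two behaviours is
of first order. The key step is a sharp inequality for sums of Gaussian and
Rademacher variables. We then prove that both phases and the transition persist
at small positive load $M/N$, where the predicted replica symmetric equations
are exact, on and off the Nishimori line.
\end{abstract}

\section{Introduction}

When a network is shown many noisy examples, does it store one of them or
extract what they have in common? Can it do both at once? Does it pass from one
behaviour to the other gradually or at a sharp point?

These questions can be posed exactly in the Hopfield model with planted patterns
of Alemanno, Camanzi, Manzan and Tantari \cite{ACMT}, which builds on
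\cite{BGST}. For a fixed number $M$ of examples, they expressed the free energy
as a supremum over $\R^M$. They located the maximizers when teacher and student
have the same temperature, and in part of the mismatched regime. For $M$
proportional to the size $N$, they derived replica symmetric (RS) equations
without proof. Neither analysis covers $1\ll M\ll N$, and the RS equations are
singular when the teacher is critical. The extensions to dense networks
\cite{TT} and to several hidden units \cite{TTT} also use replicas. Rigorous
results on related models concern Gaussian spiked data \cite{Mio,XKZ} or exact
recovery from Ising samples \cite{BRS,LS}.

The idea that a Hopfield network generalizes through mixtures of its examples
goes back to Fontanari \cite{Fon}. A first-order transition to this regime was
predicted by mean field theory and observed in simulations \cite{BA}; see also
\cite{AABD}. Such analyses compare selected families of saddle points. Solutions
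that favour one example while using the others also occur, for instance in the
related model of \cite{BDFMO}. To obtain the equilibrium phase diagram one must
control all competitors, in a dimension that diverges with $N$.

For independent unbiased patterns much more is known. The free energy for
$M=o(N)$ was found in \cite{ST,Koch}. The RS retrieval solution of \cite{AGS} was
proved at small load by Talagrand \cite{Tal} and by Bovier and Gayrard
\cite{BG}. Ali, Boursier, Chen, Ho, Issa and Mourrat \cite{Ali} recently obtained
a Parisi-type formula at every load. These works have no planted signal, and
hence no competition between a signal and the examples.

In this work we settle that competition for $1\ll M\ll N$ and at small positive
load. The main new ingredient is Lemma~\ref{lem:comp}, which excludes every
mixed state. Its first step, Jensen's inequality in the squared field, is used
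in \cite{Ali} to reduce several patterns to one, and the separation of large and
small overlaps also appears there. The second step compares the signal with a
pattern and has no counterpart there. At positive load we follow the local
convexity method of \cite{BG}, including its use of symmetry and concentration,
and the cavity method of \cite{Tal}. We do not treat large loads or the spin
glass phase, so the conjectures of \cite{ACMT} are proved only in part of their
range.

The rest of this Introduction defines the model. Section~\ref{sec:res} gives the
free energy, the phase diagram and the result at positive load.
Section~\ref{sec:proofs} contains the proofs. The Appendix identifies our
equations with those of \cite{ACMT}.

\medskip
The teacher has a pattern $\hat\xi\in\{-1,1\}^N$ and an inverse temperature
$\hat\beta\ge0$, which may depend on $N$. It draws independent examples
$s^1,\dots,s^M\in\{-1,1\}^N$, each with probability proportional to
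$\exp(\hat\beta(s^\mu\cdot\hat\xi)^2/2N)$. Let $S$ be the $N\times M$ matrix with
columns $s^\mu$ and rows $s_i$. The student has a fixed inverse temperature
$\beta>0$ and samples $\xi\in\{-1,1\}^N$ from
\begin{equation}
P(\xi\mid S)=Z^{-1}\exp\Big(\frac{\beta N}{2}|p(\xi)|^2\Big),
\qquad p^\mu(\xi)=\frac{s^\mu\cdot\xi}{N}.
\end{equation}
Here $|\cdot|$ is the Euclidean norm. Memorization is measured by $\|p\|_\infty$
and learning by $Q=\xi\cdot\hat\xi/N$. We write the free energy in the form
\[
\Phi_N=\frac1N\log(2^{-N}Z).
\]
The quantity $-\beta f_N$ of \cite{ACMT} is $\E\Phi_N+\log2-\beta M/2N$. By a
gauge transformation we take $\hat\xi=(1,\dots,1)$.

The teacher will enter only through the \emph{signal strength}
\begin{equation}
\kappa_N=M\,\E[s^1_1s^1_2].
\end{equation}
For fixed $\hat\beta$, the classical Curie--Weiss asymptotics \cite{Ellis} give
\begin{equation}\label{eq:kappa}
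\kappa_N\sim
\begin{cases}
\dfrac{\hat\beta}{1-\hat\beta}\,\dfrac MN, & 0<\hat\beta<1,\\[2mm]
c_*\,M/\sqrt N, & \hat\beta=1,\\[1mm]
m_0(\hat\beta)^2M, & \hat\beta>1,
\end{cases}
\qquad c_*=\sqrt{12}\,\frac{\Gamma(3/4)}{\Gamma(1/4)},
\end{equation}
where $m_0(\beta)$ is the largest solution of $m=\tanh(\beta m)$.

\section{Results}\label{sec:res}

\subsection{Learning from a diverging number of examples}

Let $\phi=\log\cosh$. Let $z,z'$ be standard Gaussian variables and
$\eps,\eps_1,\eps_2,\dots$ Rademacher variables, all independent. For
$\kappa\ge0$ put $Y=\sqrt\kappa+z$. For $X\in\{\eps,Y\}$ define
\begin{equation}
f_X(a)=\E\phi(aX)-\frac{a^2}{2\beta},\qquad F_X=\max_{a\ge0}f_X(a),
\qquad F_*=\max\{F_\eps,F_Y\}.
\end{equation}
The branch $X=\eps$ describes a student aligned with one example. The branch
$X=Y$ describes a student aligned with a weighted sum of all the examples.

The function $A\mapsto\phi(\sqrt A)$ is strictly concave and sublinear, with
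slope $1/2$ at zero. So $f_X$ has a unique maximizer $a_X\ge0$, which is positive
exactly when $\beta\E X^2>1$. In that case
\begin{equation}\label{eq:stat}
a_X=\beta\,\E[X\tanh(a_XX)],\qquad \beta\,\E[X^2\sech^2(a_XX)]<1,
\end{equation}
where the inequality follows from $\sech^2y<(\tanh y)/y$ for $y\neq0$. In
particular $a_\eps=\beta m_0(\beta)$. We set $m_*=\E\tanh(a_YY)$.

\begin{thm}\label{thm:1}
Suppose that $M\to\infty$, $M/N\to0$ and $\kappa_N\to\kappa\in[0,\infty)$. Then,
for every $\beta>0$,
\[
\Phi_N\longrightarrow\max\{F_\eps,F_Y\}\qquad\text{in }L^1 .
\]
\end{thm}

The optimization over $\R^M$ thus reduces to two scalar problems. The larger one
determines the order parameters.

\begin{proposition}\label{prop:1}
Under the assumptions of Theorem~\ref{thm:1}, the triple
$(|Q|,\|p\|_\infty,|p|)$ converges in probability, under the joint law of
$(S,\xi)$, to
\begin{itemize}
\item $(0,0,0)$ if $\beta(1+\kappa)\le1$: paramagnetic (P) region;
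\item $(m_*,0,a_Y/\beta)$ if $F_Y>F_\eps$: signal retrieval (sR) region;
\item $(0,m_0(\beta),m_0(\beta))$ if $F_\eps>F_Y$: example retrieval (eR) region.
\end{itemize}
If $F_Y=F_\eps>0$, its distance from the set of the last two points tends to
zero. If instead $M\to\infty$, $M/N\to0$ and $\kappa_N\to\infty$, then $|Q|\to1$
for every $\beta>0$.
\end{proposition}

In the sR region the student learns the signal while its overlap with each
example vanishes. In the eR region one example carries all of $p$ and nothing is
learned. The mixed retrieval region described in \cite{ACMT} for finite $M$ has
no analogue here.

\subsection{Memorization vs generalization}

If $\kappa=0$, Jensen's inequality gives $\E\phi(az)<\phi(a)$ for $a>0$, so every
$\beta>1$ lies in the eR region. For $\kappa>0$ the diagram depends on the
constant $\kappa_\infty\approx0.53$ defined by $\E|\sqrt{\kappa_\infty}+z|=1$.

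\begin{proposition}\label{prop:2}
If $\kappa\ge\kappa_\infty$, every $\beta>1/(1+\kappa)$ lies in the sR region. If
$0<\kappa<\kappa_\infty$, there is $\beta_c(\kappa)\in(1,\infty)$ such that
\[
\text{sR holds for }\ \frac1{1+\kappa}<\beta<\beta_c(\kappa),\qquad
\text{eR holds for }\ \beta>\beta_c(\kappa).
\]
At $\beta_c(\kappa)$ one has $a_Y<a_\eps$, and $\partial_\beta F_*$ jumps. The
overlap $m_*$ is strictly increasing in $\beta$ throughout the sR region.
\end{proposition}

\begin{proof}
Let $D(a)=f_Y(a)-f_\eps(a)$. Then
\[
\frac{D(a)}{a\tanh a}=\int_0^\infty\frac{\tanh(at)}{\tanh a}
\big[\mathbb P(|Y|>t)-\mathbf 1_{t<1}\big]\,dt .
\]
The bracket is negative for $t<1$ and positive for $t>1$. The logarithmic
$a$-derivative of the ratio in the integral is $2t/\sinh(2at)-2/\sinh(2a)$, which
has the opposite signs. So $D(a)/(a\tanh a)$ has a negative derivative. It
decreases from $\kappa/2$ to $\E|Y|-1$. If $\kappa\ge\kappa_\infty$, then $D>0$ on
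$(0,\infty)$, which proves the first claim.

If $0<\kappa<\kappa_\infty$, then $D$ has a single positive zero $\bar a$, and
$D'(\bar a)<0$. Suppose that $F_Y=F_\eps>0$. Then $D(a_Y)\ge0\ge D(a_\eps)$, so
$a_Y\le\bar a\le a_\eps$. Equality of $a_Y$ and $a_\eps$ would force
$D'(\bar a)=0$. Hence, at every such $\beta$,
\[
\partial_\beta(F_Y-F_\eps)=\frac{a_Y^2-a_\eps^2}{2\beta^2}<0,
\]
and there is at most one crossing. There is exactly one, because $F_Y>0=F_\eps$
for $1/(1+\kappa)<\beta\le1$, while $F_X/\beta\to(\E|X|)^2/2$ as
$\beta\to\infty$.

Finally, $a_Y$ increases with $\beta$. Also $\E\tanh(aY)$ increases with $a$,
since $Y$ has larger density at $y$ than at $-y$ for $y>0$.
\end{proof}

For $\kappa<\kappa_\infty$, cooling the student therefore improves learning up to
$\beta_c(\kappa)$, where the overlap drops abruptly to zero.

A critical teacher displays the whole diagram with $M\sim\alpha\sqrt N$ examples,
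since then $\kappa=c_*\alpha$ by \eqref{eq:kappa}. For the Bayes optimal student
$\beta=\hat\beta=1$, Gaussian integration by parts and the identity
$\E\tanh(\kappa+\sqrt\kappa z)=\E\tanh^2(\kappa+\sqrt\kappa z)$ show that
$a_Y=\sqrt\kappa$. The learning curve is
\[
|Q|\longrightarrow\E\tanh\big(c_*\alpha+\sqrt{c_*\alpha}\,z\big),
\]
which is positive for every $\alpha>0$. A student at very low temperature needs
$\alpha\ge\kappa_\infty/c_*$ to learn anything.

\subsection{Learning from an extensive dataset}

Now let $M/N\to\gamma>0$. For fixed $\hat\beta<1$ we have
$\kappa=\gamma\hat\beta/(1-\hat\beta)$. For $X\in\{\eps,Y\}$ put $h=aX+\sigma z'$
and $\Delta=1-\beta+\beta q$. The RS equations and the RS free energy are
\begin{equation}\label{eq:RS}
a=\beta\,\E[X\tanh h],\qquad q=\E\tanh^2h,\qquad
\sigma^2=\frac{\gamma\beta^2q}{\Delta^2},
\end{equation}
\begin{equation}\label{eq:P}
\cP_X=\E\phi(h)-\frac{a^2}{2\beta}-\frac{\sigma^2}2(1-q)
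-\frac\gamma2\Big(\log\Delta-\frac{\beta q}{\Delta}\Big).
\end{equation}

\begin{thm}\label{thm:2}
Fix $\beta_0>0$ and $\kappa_0\ge0$ with $\beta_0(1+\kappa_0)>1$. Let $\cX$ be the
set of $X\in\{\eps,Y\}$ with $F_X=F_*$ at $(\beta_0,\kappa_0)$. There are a
neighbourhood $U$ of $(\beta_0,\kappa_0)$ and $\gamma_0>0$ such that the
following holds whenever $M/N\to\gamma\in(0,\gamma_0)$, $\kappa_N\to\kappa$ and
$(\beta,\kappa)\in U$.

For $X\in\cX$, the system \eqref{eq:RS} has a unique solution with $(a,\sigma^2)$
near $(a_X,0)$. With $\cP_X$ evaluated at this solution,
\[
\Phi_N\longrightarrow\max_{X\in\cX}\cP_X\qquad\text{in }L^1.
\]
Moreover, in probability:
\begin{itemize}
\item if only $Y$ attains the maximum, then $|Q|\to\E\tanh h>0$ and
$\|p\|_\infty\to0$;
\item if only $\eps$ attains it, then $Q\to0$ and $\|p\|_\infty\to a/\beta>0$.
\end{itemize}
If $\cX=\{\eps,Y\}$, the two cases are separated by a first-order transition at a
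point $\beta_c(\kappa,\gamma)$, which tends to $\beta_c(\kappa)$ as $\gamma\to0$.
\end{thm}

The vanishing of $\|p\|_\infty$ or of $Q$ is exact at positive load. The theorem
confirms the mismatched replica prediction of \cite{ACMT} near every
non-paramagnetic point of the diagram above. Taking $\beta_0=1$ covers the part
of the Nishimori line $\beta=\hat\beta$ that approaches the critical point with
$\kappa$ near $\kappa_0$. Since $\gamma$ is small, the sR statements concern
teachers with $\hat\beta$ close to $1$. When $\kappa=0$ one recovers the known
retrieval solution \cite{Tal,BG}.

\section{Proofs}\label{sec:proofs}

We first remove the correlations between sites and recall some standard tools.

By Gaussian linearization, a Curie--Weiss sample consists of conditionally
independent spins with a common random mean. Let $\theta_\mu$ be this mean for
the example $s^\mu$. The $\theta_\mu$ are i.i.d., and
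$\E\theta_1^2=\E[s^1_1s^1_2]$. The Lebowitz inequality \cite{Leb} gives
$\E\theta_1^4=\E[s^1_1s^1_2s^1_3s^1_4]\le3(\E\theta_1^2)^2$. Hence
\begin{equation}\label{eq:theta}
\E|\theta|^2=\kappa_N,\qquad
\operatorname{Var}|\theta|^2\le\E\sum_\mu\theta_\mu^4\le3\kappa_N^2/M .
\end{equation}
If $M\to\infty$ and $\kappa_N\to\kappa<\infty$, it follows that in probability
\begin{equation}\label{eq:cond}
|\theta|^2\to\kappa,\qquad\|\theta\|_\infty\to0 .
\end{equation}
By conditioning and passing to subsequences, we may take $\theta$ deterministic
and satisfying \eqref{eq:cond}. The rows $s_i$ are then i.i.d. copies of a vector
$s\in\{-1,1\}^M$ with independent entries and mean $\theta$. We write
$\hat\theta=\theta/|\theta|$, $\gamma_N=M/N$, and $e_\mu$ for the coordinate
vectors. It suffices to prove convergence of $\Phi_N$ in probability, because
$0\le\Phi_N\le\beta\|S\|^2/2N$ and this bound has bounded second moment. Here
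$\|\cdot\|$ is the operator norm. Constants $c,C>0$ may change from line to line.

\begin{itemize}
\item[(A)] The variable $x\cdot s$ is sub-Gaussian with norm at most $C|x|$. Fix
$R$ and a Lipschitz function $f:\R^2\to\R$, and let $M\le N$. Dudley's inequality
and the sub-Gaussian covariance estimate \cite[Chapters 8 and 4]{Ver} give, with
probability at least $1-Ce^{-M}$,
\[
\sup_{|x|,|w|\le R}\Big|\frac1N\sum_if(x\cdot s_i,w\cdot s_i)
-\E f(x\cdot s,w\cdot s)\Big|+\Big\|\frac{S^\top S}N-\E ss^\top\Big\|
\le C\sqrt{\gamma_N}.
\]
In particular $\|S\|\le C\sqrt N$. The \emph{good event} is the event on which
this holds for the finitely many $f$ used below.

\item[(B)] A convex $K$-Lipschitz function of independent $\pm1$ variables
deviates from its mean by more than $\delta$ with probability at most
$Ce^{-c\delta^2/K^2}$. This is Talagrand's inequality \cite{Led}.

\item[(C)] Let $\av\cdot$ have density proportional to $e^{-V}$ on a ball of
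$\R^M$, with $\nabla^2V\ge cN$. Then
$\operatorname{Var}f\le\av{|\nabla f|^2}/cN$. For $1$-Lipschitz $f$, the set
$\{|f-\av f|>\delta\}$ has mass at most $2e^{-cN\delta^2/2}$ \cite{BL,Led}. If
$x^*$ minimizes $V$, integrating $\operatorname{div}((x-x^*)e^{-V})$ over the
ball gives $\av{|x-x^*|^2}\le M/cN$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Define
\[
G_N(x)=\frac1N\sum_i\phi(x\cdot s_i),\qquad
L_N(x)=G_N(x)-\frac{|x|^2}{2\beta},\qquad
L(x)=\E\phi(x\cdot s)-\frac{|x|^2}{2\beta},
\]
and $I(A)=(N/2\pi\beta)^{M/2}\int_Ae^{NL_N(x)}dx$. Gaussian linearization gives
$e^{N\Phi_N}=I(\R^M)$. It also couples $\xi$ with a vector $x$ of law
$I(\cdot)/I(\R^M)$, in such a way that
\begin{equation}\label{eq:joint}
\begin{gathered}
\text{given }\xi,\quad x\sim\mathcal N\big(\beta p(\xi),(\beta/N)\mathrm{Id}\big);\\
\text{given }x,\quad\text{the }\xi_i\text{ are independent with means }
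\tanh(x\cdot s_i).
\end{gathered}
\end{equation}
Since $\beta|p|^2/2\ge x\cdot p-|x|^2/2\beta$ for all $x$, we have
$\Phi_N\ge\sup L_N$.

On the good event, both $L_N$ and $L$ are at most $C-|x|^2/4\beta$. Writing
$e^{NL_N}=e^{(N-M)L_N}e^{ML_N}$, we obtain
\[
I(A)\le\exp\big((N-M)\sup\nolimits_AL_N\big)\,(C/\gamma_N)^{M/2}.
\]
Both functions are below $-1$ outside a fixed ball, and inside it they differ by
at most $C\sqrt{\gamma_N}$, by (A). Since $\sup L\ge0$, for $0<\delta\le1$ we get
\begin{equation}\label{eq:loc}
|\Phi_N-\sup L|\le C\sqrt{\gamma_N},\qquad
\frac{I(\{L\le\sup L-\delta\})}{I(\R^M)}\le e^{-N(\delta-C\sqrt{\gamma_N})}.
\end{equation}
These bounds hold for all $M\le N$. Lemma~\ref{lem:stab} below shows that
$\sup L\to F_*$, which concludes the proof.
\end{proof}

\begin{lemma}\label{lem:law}
Assume \eqref{eq:cond}, and let $x\in\R^M$ be a bounded sequence. Along a
subsequence, $x\cdot s$ converges in law and in all moments to
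\begin{equation}\label{eq:H}
H=b+az+\sum_jy_j\eps_j,\qquad a\ge0,\quad |b|\le a\sqrt\kappa .
\end{equation}
Here $b=\lim x\cdot\theta$, the $y_j$ are the limits of the entries of $x$
ordered by decreasing modulus, and $a^2+|y|^2=\lim|x|^2$.

If $\kappa>0$ and $w\perp\theta$ is bounded, then along a subsequence
$(\hat\theta\cdot s,w\cdot s)$ converges to $(Y,V)$, where $V$ is centred and
independent of $Y$, with $\E V^2=\lim|w|^2$. The variable $V$ is Gaussian if
$\|w\|_\infty\to0$.
\end{lemma}

\begin{proof}
Choose a subsequence along which all these limits exist. Let $k\to\infty$ so
slowly that $k\|\theta\|_\infty\to0$ and the $k$ largest entries converge to $y$
in $\ell^2$. These entries contribute $\sum_jy_j\eps_j$ to the limit of
$x\cdot s$, and $o(1)$ to $x\cdot\theta$. The remaining entries tend to zero
uniformly, and their squared norm tends to $a^2$. By Lindeberg's theorem they
contribute an independent term $b+az$. By Cauchy--Schwarz, $|b|\le a\sqrt\kappa$.
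Moments converge by the sub-Gaussian bound. For the last assertion, apply the
first to every linear combination of $\hat\theta$ and $w$, noting that
$\|\hat\theta\|_\infty\to0$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $H$ be as in \eqref{eq:H}, with $y\in\ell^2$, and let $v=a^2+|y|^2$. Then
\begin{equation}\label{eq:comp}
\E\phi(H)\le\max\big\{\phi(\sqrt v),\ \E\phi(\sqrt v\,Y)\big\}.
\end{equation}
Equality requires either that $a=0$ and $y$ has at most one nonzero entry, or
that $y=0$ and $|b|=a\sqrt\kappa$. Moreover, if $F_\eps\ge F_Y$ and $a_\eps>0$,
then
\begin{equation}\label{eq:memstab}
\beta(1+\kappa)\sech^2a_\eps<1 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $v>0$. For $u,t\ge0$ put
\[
\Psi(u,t)=\E\phi(\sqrt u+\sqrt t\,z),\qquad k_t(x)=\E\sech^2(x+\sqrt t\,z).
\]
The function $k_t$ is even and log-concave, as a convolution of such functions.
It is also analytic and nonconstant, hence strictly decreasing on $(0,\infty)$.
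We have
\[
\partial_t\Psi=\tfrac12k_t(\sqrt u),\qquad
\partial_u\Psi=\tfrac12\int_0^1k_t(r\sqrt u)\,dr .
\]
So $\Psi$ is strictly increasing in both variables and strictly concave in $u$.
By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\E\phi(H)=\E\Psi\Big(\big(b+\textstyle\sum_jy_j\eps_j\big)^2,a^2\Big)
\le\Psi(b^2+|y|^2,a^2)\le\psi(a^2),
\end{equation}
where
\[
\psi(A)=\Psi\big(v-(1-\kappa)A,\,A\big),\qquad 0\le A\le v .
\]
The endpoint values $\psi(0)$ and $\psi(v)$ are the two terms in \eqref{eq:comp}.
We show that $\psi$ is strictly below their maximum on $(0,v)$.

If $\kappa\ge1$, then $\psi$ is strictly increasing. If $\kappa<1$, put
$x=\sqrt{v-(1-\kappa)A}$. Then
\[
2\psi'(A)=k_A(x)\big[1-(1-\kappa)\rho(x,A)\big],\qquad
\rho(x,t)=\int_0^1\frac{k_t(rx)}{k_t(x)}\,dr .
\]
We claim that $\rho$ is strictly increasing in $x>0$ and nonincreasing in $t$.

For the first claim, the function $\ell=-k_t'/k_t$ is positive and nondecreasing
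on $(0,\infty)$. The logarithmic $x$-derivative of the integrand is
$\ell(x)-r\ell(rx)$, which is positive for $r<1$.

For the second claim, $\partial_t\log k_t=k_t''/2k_t$, so it suffices to show
that $k_t''/k_t$ is nondecreasing on $(0,\infty)$. Since
$(\sech^2)''=(4-6\sech^2)\sech^2$, for $t>0$ we have
\[
\frac{k_t''(x)}{k_t(x)}=
\frac{\int_0^\infty(4-6\sech^2\zeta)\,\sech^2\zeta\;e^{-\zeta^2/2t}\cosh(x\zeta/t)\,d\zeta}
{\int_0^\infty\sech^2\zeta\;e^{-\zeta^2/2t}\cosh(x\zeta/t)\,d\zeta}.
\]
This is the mean of an increasing function of $\zeta$. The underlying measures
increase stochastically with $x$, because $\cosh(x'\zeta/t)/\cosh(x\zeta/t)$
increases in $\zeta$ when $x'>x$. The claim follows.

As $A$ increases, $x$ decreases, so the bracket in $\psi'$ is strictly
increasing. Thus $\psi'$ changes sign at most once, from negative to positive.
This proves \eqref{eq:comp}, and shows that equality forces $a^2\in\{0,v\}$. If
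$a=0$, then $b=0$, and equality in \eqref{eq:jensen} makes $(\sum_jy_j\eps_j)^2$
constant. Its variance is $4\sum_{j<l}y_j^2y_l^2$, so at most one $y_j$ is
nonzero. If $a^2=v$, then $y=0$, and equality in \eqref{eq:jensen} gives
$b^2=\kappa a^2$.

Finally, suppose that $F_\eps\ge F_Y$ and take $v=a_\eps^2>0$. Then
$\psi(0)\ge\psi(v)$, so $\kappa<1$ and $\psi'(0)<0$. The latter reads
\[
\sech^2a_\eps<(1-\kappa)\frac{\tanh a_\eps}{a_\eps}=\frac{1-\kappa}\beta ,
\]
and \eqref{eq:memstab} follows from $(1+\kappa)(1-\kappa)\le1$.
\end{proof}

\begin{lemma}\label{lem:stab}
Compute $F_X$, $F_*$ and $a_X$ at a fixed pair $(\beta_0,\kappa_0)$. If $F_*=0$,
let $\cC=\{0\}$. Otherwise let $\cC$ consist of the points $\pm a_\eps e_\mu$,
$\mu\le M$, if $F_\eps=F_*$, and of the points $\pm a_Y\hat\theta$ if $F_Y=F_*$.

For every $\eta>0$ there is $\delta>0$ with the following property. If
$|\beta-\beta_0|$, $\big||\theta|^2-\kappa_0\big|$ and $\|\theta\|_\infty$ are
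below $\delta$, then $\sup L$ and the values of $L$ on $\cC$ are within $\eta$ of
$F_*$. Moreover, every $x$ with $L(x)\ge\sup L-\delta$ is within distance $\eta$
of $\cC$.
\end{lemma}

\begin{proof}
It suffices to argue along sequences with $\delta\to0$. Recall that $F_Y=F_*>0$
forces $\kappa_0>0$. By Lemma~\ref{lem:law}, $L\to F_*$ on $\cC$. A sequence $x$
of near maximizers is bounded. Along a subsequence, Lemmas~\ref{lem:law}
and~\ref{lem:comp} give
\[
F_*\le\lim L(x)=\E\phi(H)-\frac v{2\beta_0}
\le\max\{f_\eps(\sqrt v),f_Y(\sqrt v)\}\le F_* .
\]
So equality holds in \eqref{eq:comp}. In the first equality case,
$f_\eps(\sqrt v)=F_*$ and $\sqrt v=a_\eps$, and one coordinate carries the whole
norm of $x$ in the limit. In the second, $f_Y(\sqrt v)=F_*$ and $\sqrt v=a_Y$.
Then either $a_Y=0$, or both $|x|$ and $|x\cdot\hat\theta|$ tend to $a_Y$. In all
cases $\operatorname{dist}(x,\cC)\to0$.
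\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:1}]
By \eqref{eq:loc} and Lemma~\ref{lem:stab}, $\operatorname{dist}(x,\cC)\to0$ in
probability. By \eqref{eq:joint}, $|x-\beta p|\to0$, which identifies
$\|p\|_\infty$ and $|p|$. By \eqref{eq:joint} and (A), the difference between $Q$
and the Lipschitz function $x\mapsto\E\tanh(x\cdot s)$ tends to zero. This
function tends to $\pm m_*$ at $\pm a_Y\hat\theta$. At $\pm a_\eps e_\mu$ it
equals $\pm\theta_\mu\tanh a_\eps$, which tends to zero.

If $\kappa_N\to\infty$, then $|\theta|\to\infty$ in probability by
\eqref{eq:theta}. The matrix $S-\mathbf 1\theta^\top$ has independent, centred,
bounded entries, so its norm is at most $C\sqrt N$ with high probability
\cite{Ver}. Thus $|p(\xi)-Q\theta|\le C$ for all $\xi$. Relative to $\hat\xi$,
the configurations with $|Q|\le1-\delta$ have total weight at most
\[
2^N\exp\Big(\frac{\beta N}2\big[((1-\delta)|\theta|+C)^2-(|\theta|-C)^2\big]\Big),
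\]
which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Take $\cC$ as in Lemma~\ref{lem:stab}. By the symmetry
$(x,\xi)\mapsto(-x,-\xi)$, it suffices to study a centre $\bar x=a_0e$. Here
$a_0$ is $a_X$ at $(\beta_0,\kappa_0)$, and $e=e_\mu$ if $X=\eps$, while
$e=\hat\theta$ if $X=Y$. Let $B$ be the ball of radius $r$ around $\bar x$. We
choose $r$ small first, then $U$ and $\gamma_0$. For small $r$ the balls around
the points of $\cC$ are disjoint.

Write $x_\perp=x-(e\cdot x)e$. For $\tau\in(0,\beta]$ define
\[
L^\tau(x)=G_N(x)-\frac{(e\cdot x)^2}{2\beta}-\frac{|x_\perp|^2}{2\tau},\qquad
\Phi_e(\tau)=\frac1N\log\Big[\Big(\frac N{2\pi\beta}\Big)^{\frac12}
\Big(\frac N{2\pi\tau}\Big)^{\frac{M-1}2}\int_Be^{NL^\tau}\Big].
\]
Let $\av\cdot$ be the probability measure on $B$ with density proportional to
$e^{NL^\tau}$, extended to $\xi$ by the second line of \eqref{eq:joint}. For
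$\tau=\beta$ it is the true measure conditioned on $x\in B$, and
$e^{N\Phi_e(\beta)}=I(B)$. Varying $\tau$ will give the free energy.

\medskip\noindent\emph{Step 1: the RS equations.}
In \eqref{eq:RS} and \eqref{eq:P}, replace $\beta$ by $\tau$ in $\Delta$, in the
equation for $\sigma^2$, and in the term $\beta q/\Delta$. Call the resulting
functional $\cP_X(\tau)$. At $(\beta_0,\kappa_0)$ we have
\begin{equation}\label{eq:trans}
\beta\,\E\sech^2(a_XX)<1 .
\end{equation}
For $X=\eps$ this is \eqref{eq:stat}. For $X=Y$, integration by parts in
\eqref{eq:stat} shows that the left side equals $1-\beta\sqrt\kappa\,m_*/a_Y$.

So $\Delta\ge c$ on the box $|a-a_0|\le r$, $0\le\sigma^2\le r^2$. By
\eqref{eq:stat}, the first equation determines $a$ in this box as a $C^1$
function of $\sigma^2$. For small $\gamma$, the equation for $\sigma^2$ is then a
fixed point equation for a contraction, uniformly in $\tau$. Hence the box
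contains a unique solution, which is $C^1$ in the parameters. The equations say
that $\cP_X(\tau)$ is stationary in $(a,\sigma^2,q)$. Therefore
\begin{equation}\label{eq:dP}
\cP_X'(\tau)=\frac\gamma2\Big(\frac{1-q}\Delta+\frac q{\Delta^2}\Big),
\qquad \cP_X(0^+)=F_X .
\end{equation}

\medskip\noindent\emph{Step 2: local concavity.}
We first show that, for large $N$ and all unit vectors $w$,
\begin{equation}\label{eq:hess}
\E[\sech^2(\bar x\cdot s)(w\cdot s)^2]\le1/\beta-c .
\end{equation}
By compactness, it suffices to check the strict inequality in the limit
$(\beta,|\theta|^2,\|\theta\|_\infty)\to(\beta_0,\kappa_0,0)$. If $X=\eps$, it
follows from $\|\E ss^\top\|\le1+|\theta|^2$ and \eqref{eq:memstab}. If $X=Y$,
decompose $w$ along $\hat\theta$ and its orthogonal complement. By
Lemma~\ref{lem:law}, every limit of the left side is a convex combination of
$\E[Y^2\sech^2(a_YY)]$ and $\E\sech^2(a_YY)$. Then use \eqref{eq:stat} and
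\eqref{eq:trans}.

Replacing $\bar x$ by $x\in B$ changes the left side of \eqref{eq:hess} by at most
$Cr$. To pass to the empirical average, put $j_K(y)=\min\{y^2,K^2\}$ and note that
\[
\sech^2(x\cdot s)(w\cdot s)^2\le\sech^2(x\cdot s)\,j_K(w\cdot s)
+(w\cdot s)^2-j_K(w\cdot s).
\]
Fact (A) applies to each of the three terms on the right, and
$\E[(w\cdot s)^2-j_K(w\cdot s)]\le C/K^2$. Taking $K$ large and $r,\gamma_0$
small, we obtain on the good event
\[
\nabla^2L^\tau\le-c\qquad\text{on every ball }B,\text{ for all }\tau\in(0,\beta].
\]
This remains true if one row is deleted from $G_N$. It also remains true if
$\phi$ is replaced by $\phi(\cdot+\lambda)$ with $|\lambda|$ small, because
$\sech^2(y+\lambda)\le e^{2|\lambda|}\sech^2y$.

The maximizer $x^*$ of $L^\tau$ on $B$ satisfies
$L_N(x^*)\ge L^\tau(x^*)\ge L^\tau(\bar x)=L_N(\bar x)$. By (A) and
Lemma~\ref{lem:stab}, we have $|x^*-\bar x|\le r/4$ once $U$ and $\gamma_0$ are
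small. By (C), on the good event,
\begin{equation}\label{eq:int}
\av{\mathbf 1\{|x-\bar x|>r/2\}}\le e^{-cN}.
\end{equation}

\medskip\noindent\emph{Step 3: self-averaging and symmetry.}
Let $O$ be either $Q$, or $w\cdot x$ for a bounded deterministic $w$. Put
$\Lambda(\lambda)=\Phi_e(\tau)+N^{-1}\log\av{e^{N\lambda O}}$. The tilt either
replaces $\phi$ by $\phi(\cdot+\lambda)$ or adds $\lambda w\cdot x$ to $L^\tau$.
In both cases $\Lambda(\lambda)$ is a convex function of $S$, with Lipschitz
constant $C/\sqrt N$ in the Frobenius norm. By (B), it is exponentially
concentrated.

On the good event, $0\le\Lambda''\le C$ for small $|\lambda|$. Indeed,
$\Lambda''$ is $N$ times the variance of $O$ in the tilted measure, and (C)
applies. For $O=Q$, the variance given $x$ is at most $1/N$, and the mean given
$x$ has gradient bounded by $\|S\|/\sqrt N$. It follows that $\av O=\Lambda'(0)$
is within $C\lambda$ of $(\Lambda(\lambda)-\Lambda(-\lambda))/2\lambda$. Together
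with Chernoff's bound, this gives for every $\delta>0$ and large $N$
\begin{equation}\label{eq:conc}
\E\av{\mathbf 1\{|O-\E\av O|>\delta\}}\le e^{-c_\delta N},
\end{equation}
uniformly in $e$ and $O$. It also shows that $\E\av O\to0$ whenever
$\E\Lambda(\lambda)-\E\Lambda(-\lambda)\to0$ for each small $\lambda$. We check
this condition for two types of observable.

Let $S^\nu$ be $S$ with column $\nu$ negated. It can be coupled with a copy of
$S$ so that they differ in $N|\theta_\nu|$ entries on average. Replacing $S$ by
$S^\nu$ therefore changes $\E\Lambda$ by at most $C|\theta_\nu|^{1/2}=o(1)$.
\begin{itemize}
\item For $e_\nu\ne e$, let $n$ be the normalized projection of $e_\nu$ onto
$e^\perp$, and take $O=n\cdot x$. The reflection $T=\mathrm{Id}-2nn^\top$
preserves $B$ and the quadratic part of $L^\tau$. So
$\Lambda(\lambda;S)=\Lambda(-\lambda;ST)$. The Frobenius distance between $ST$
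and $S^\nu$ is at most $C\|S\|\,|e\cdot e_\nu|$, whose mean is $o(\sqrt N)$.
\item For $e=e_\mu$, take $O=Q$ or $O=\theta\cdot x_\perp$. The change of
variables $x_\perp\mapsto-x_\perp$ and the evenness of $\phi$ give
$\Lambda(\lambda;S)=\Lambda(-\lambda;S^\mu)$.
\end{itemize}
All these observables thus have vanishing mean, uniformly in $\nu$ and $\mu$. Put
$u=\av x$. By \eqref{eq:conc} and a union bound, in probability,
\begin{equation}\label{eq:deloc}
\|u_\perp\|_\infty\to0,\qquad\theta\cdot u_\perp\to0 .
\end{equation}
For $e=\hat\theta$ the second quantity is identically zero.

\medskip\noindent\emph{Step 4: the cavity equations.}
Fix $\tau$, and write $\simeq$ when a difference tends to zero in probability.
Consider the bounded random vector
\[
W=(a,\sigma,t),\qquad a=e\cdot u,\quad\sigma=|u_\perp|,\quad t=\av{|x-u|^2}.
\]
Integrate by parts in $\av\cdot$ against the vector fields $e$, $u$ and $x-u$,
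multiplied by a smooth cutoff that equals one on $\{|x-\bar x|\le r/2\}$. The
cutoff errors vanish by \eqref{eq:int}, and $e\cdot x$ has variance $O(1/N)$. We
obtain
\begin{equation}\label{eq:ibp}
\begin{aligned}
a/\beta&\simeq\textstyle\frac1N\sum_i\av{\xi_i}\,e\cdot s_i,\\
a^2/\beta+\sigma^2/\tau&\simeq\textstyle\frac1N\sum_i\av{\xi_i}\av{x\cdot s_i},\\
t/\tau-\gamma&\simeq\textstyle\frac1N\sum_i
\big[\av{\xi_i\,x\cdot s_i}-\av{\xi_i}\av{x\cdot s_i}\big].
\end{aligned}
\end{equation}

Let $\av\cdot'$ be the measure with the term $\phi(x\cdot s_1)$ deleted, and
define $u'$ and $W'=(a',\sigma',t')$ from it. It is independent of $s_1$, and
satisfies (C) with probability tending to one. The density of $\av\cdot$ with
respect to $\av\cdot'$ is $\cosh(x\cdot s_1)/\av{\cosh(x\cdot s_1)}'$, and its
$L^2$ norm is bounded in probability. Cauchy--Schwarz and (C) then give
$|u-u'|\simeq0$ and $\av{|x|^2}\simeq\av{|x|^2}'$. Hence $W\simeq W'$, and $u'$
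also satisfies \eqref{eq:deloc}.

Put $d=x-u'$. For fixed $\omega\in\R$ and bounded $d$, averaging over $s_1$ gives
\[
\E_{s_1}e^{\omega d\cdot s_1}=\exp\Big(\omega\,\theta\cdot d+\frac{\omega^2|d|^2}2
+O(\|d\|_\infty+\|\theta\|_\infty)\Big).
\]
By (C), under $\av\cdot'$ the quantities $\theta\cdot d$, $\|d\|_\infty$ and
$|d|^2-t'$ tend to zero. So does $d^1\cdot d^2$ for two independent copies.
Applying the formula to $d$ and to $d^1+d^2$ gives the first two moments in $s_1$
of $\av{e^{\omega d\cdot s_1}}'$, and shows that
\[
\av{e^{\omega d\cdot s_1}}'\simeq e^{\omega^2t'/2}.
\]
By convexity in $\omega$, this relation may be differentiated. Use it at
$\omega=\pm1$ and put $h'=u'\cdot s_1$. Then
\begin{equation}\label{eq:cav}
\av{\xi_1}\simeq\tanh h',\qquad
\av{x\cdot s_1}\simeq h'+t'\tanh h',\qquad
\av{\xi_1\,x\cdot s_1}\simeq h'\tanh h'+t' .
\end{equation}
All these variables have bounded moments, because $\av{\cosh(x\cdot s_1)}'\ge1$
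and $x\cdot s_1$ is sub-Gaussian under $\E\av\cdot'$. By \eqref{eq:deloc} and
Lemma~\ref{lem:law}, the law of $(e\cdot s_1,h')$ given the other rows approaches
that of $(X,a'X+\sigma'z')$.

Each line of \eqref{eq:ibp} has the form $l(W)\simeq N^{-1}\sum_iU_i$. Let $g(W)$
be the expectation obtained from $U_1$ by substituting \eqref{eq:cav} and this
limiting law. For any continuous $\Theta$, exchangeability of the rows gives
\[
\E[l(W)\Theta(W)]=\E[U_1\Theta(W')]+o(1)=\E[g(W)\Theta(W)]+o(1).
\]
Choosing $\Theta=l-g$ shows that $l(W)\simeq g(W)$. With $h=aX+\sigma z'$ and
$q=\E\tanh^2h$, the three lines become
\[
\frac a\beta\simeq\E[X\tanh h],\qquad
\frac{a^2}\beta+\frac{\sigma^2}\tau\simeq a\,\E[X\tanh h]+\sigma^2(1-q)+tq,\qquad
\frac t\tau-\gamma\simeq t(1-q).
\]
Thus $t\simeq\gamma\tau/\Delta$ and $\sigma^2\simeq\gamma\tau^2q/\Delta^2$. Since
$u\in B$, the uniqueness in Step~1 shows that $(a,\sigma^2)$ converges to the RS
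solution. From now on $a,\sigma,t,q$ denote the limits. We also have
$\E\av Q=\E\av{\xi_1}\to\E\tanh h$.

\medskip\noindent\emph{Step 5: the local free energy.}
By Step~4 and \eqref{eq:dP},
\[
\Phi_e'(\tau)=-\frac{M-1}{2N\tau}+\frac{\av{|x_\perp|^2}}{2\tau^2}
\longrightarrow-\frac\gamma{2\tau}+\frac{\sigma^2+t}{2\tau^2}=\cP_X'(\tau).
\]
By bounded convergence, we may integrate this over $[\tau_0,\beta]$ for any
$\tau_0>0$.

On the good event, $G_N$ is $C$-Lipschitz. In $\Phi_e(\tau_0)$ the vector
$x_\perp$ has a Gaussian weight of variance $\tau_0/N$ per coordinate. Under this
weight $\E e^{NC|x_\perp|}\le e^{NC'\sqrt{\tau_0}}$, and
$|x_\perp|\le2\sqrt{\tau_0\gamma}$ with probability at least $1/2$. So removing
$x_\perp$ from $G_N$ changes $\Phi_e(\tau_0)$ by $O(\sqrt{\tau_0})+o(1)$. The
remaining one-dimensional integral gives $F_X$, by the law of large numbers and
Laplace's method. Letting $\tau_0\to0$ and using \eqref{eq:dP}, we conclude that
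$\Phi_e(\beta)\to\cP_X$ in probability.

\medskip\noindent\emph{Step 6: conclusion.}
When $X=\eps$, the limits above hold along every sequence of indices $\mu$. By
(B), \eqref{eq:conc} and a union bound, they hold simultaneously for all $\mu$.
By \eqref{eq:loc} and Lemma~\ref{lem:stab}, the complement of the balls has
exponentially small mass. There are at most $2M+2$ balls, so
$\Phi_N\to\max_{X\in\cX}\cP_X$, and only the balls of a maximizing type carry
mass.

Inside a ball, Steps~3 and~4 give $\|x-ae\|_\infty\to0$ and $Q\to\E\tanh h$. The
latter limit is zero for $X=\eps$ and positive for $X=Y$. By \eqref{eq:joint},
$\|x-\beta p\|_\infty\to0$. This gives the stated overlaps.

Finally, suppose that $\cX=\{\eps,Y\}$. As $\gamma\to0$, the difference
$\cP_Y-\cP_\eps$ and its $\beta$-derivative converge locally uniformly to those of
$F_Y-F_\eps$. By Proposition~\ref{prop:2}, the limiting derivative is negative at
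$\beta_c(\kappa)$. Hence the branches cross exactly once nearby, with different
slopes.
\end{proof}

\appendix
\section{Comparison with the replica equations}

Let $\kappa=\gamma\hat\beta/(1-\hat\beta)$. For $X=Y$, put $m=\E\tanh h$,
$\hat m=a\sqrt\kappa$ and $\hat q=a^2+\sigma^2$, so that $h$ has the law of
$\hat m+\sqrt{\hat q}\,z$. Integration by parts turns the first equation of
\eqref{eq:RS} into $a=\beta\sqrt\kappa\,m/\Delta$. Hence
\[
\hat m=\frac{\gamma\hat\beta\beta m}{(1-\hat\beta)\Delta},\qquad
\hat q=\frac{\gamma\hat\beta\beta^2m^2+\gamma\beta^2q(1-\hat\beta)}
{(1-\hat\beta)\Delta^2}.
\]
These are the mismatched saddle point equations of \cite[Section 2.3]{ACMT} with
$p=0$. For $\beta=\hat\beta$ they are the equations of Conjecture~1 there. For
$X=\eps$, the choice $p=a/\beta$, $\hat q=\sigma^2$ and $m=\hat m=0$ gives the
example retrieval solution. In both cases, substitution shows that \eqref{eq:P}
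equals the RS functional of \cite{ACMT}, up to the additive term
$\log2-\frac\gamma2\log(1-\hat\beta)$, which involves no order parameter.

\end{document}
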